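\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb R}
\newcommand\K{\mathcal K}
\newcommand\MM{\mathcal M}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ls{\lesssim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Strichartz estimates]{Strichartz estimates for the Schr\"odinger equation in superpositions of critical electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove all global Strichartz estimates, including the double endpoint, for electromagnetic Schr\"odinger operators in dimensions $n\ge3$ whose vector potential is an arbitrary superposition of Coulomb type potentials of finite total charge. The poles may be distributed according to any finite measure. No smallness, homogeneity, transversality or nontrapping condition is imposed. The constants are controlled by the total charge and a coercivity constant, and finiteness of the total charge cannot be relaxed. In particular, the estimates hold in the magnetic field of every steady current of finite mass in $\R^3$.
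\end{abstract}
\maketitle

\begin{center}\begin{minipage}{120mm}\small
{\bf Key Words:} Strichartz estimates, critical magnetic potentials, multipolar singularities, limiting absorption principle.\\
{\bf AMS Classification:} 35Q41, 42B37, 35P25.
\end{minipage}\end{center}

\tableofcontents

\section{Introduction and main results}

\subsection{The setting and motivation}
Let $n\ge3$ and let
\[
H=(i\nabla+A)^2+V=-\nabla_A^2+V,\qquad \nabla_A=\nabla-iA,
\]
with real potentials on $\R^n$. The question is for which $A$ and $V$ the group $e^{-itH}$ obeys the Strichartz estimates of the free flow \cite{KT}. The scaling-critical sizes are $|A|\sim|x|^{-1}$ and $|V|\sim|x|^{-2}$. For more slowly decaying $A$ the estimates can fail \cite{FG}.

Critical electric potentials can be treated by Kato smoothing \cite{BPST,BM}. A critical magnetic potential is a long-range perturbation, and the perturbative results stop short of it. Erdo\u gan, Goldberg and Schlag \cite{EGS1,EGS2} allow large potentials with $|A|\ls\la x\ra^{-1-\epsilon}$. The endpoint theorem of D'Ancona, Fanelli, Vega and Visciglia \cite{DFVV}, and the small potential theorems of \cite{St,GST}, require summability over dyadic scales, which excludes $|x|^{-1}$. See \cite{BK,DY} for recent dispersive and resolvent estimates in the short-range case.

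At the critical size, the known results rest on separation of variables. In the plane they go back to \cite{FFFP}. For $n\ge3$, Jia and Zhang \cite{JZ} treated
\begin{equation}\label{model}
A={\bf A}(\hat x)|x|^{-1},\qquad {\bf A}(\hat x)\cdot\hat x=0,\qquad V={\bf a}(\hat x)|x|^{-2},\qquad \hat x=x/|x|,
\end{equation}
with smooth ${\bf A},{\bf a}$ and a strictly positive angular operator. They obtained every Strichartz estimate except the inhomogeneous double endpoint. As for several singularities, Duyckaerts \cite{Du} studied finitely many electric poles locally in time, and Yang and Zhang \cite{YZ} proved global estimates for finitely many Aharonov--Bohm poles in the plane, no three of them collinear.

The Strichartz estimates are invariant under translations and dilations, and electromagnetic fields are superpositions of the fields of point sources. For example, a steady current $J$ in $\R^3$ generates
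\begin{equation}\label{biot}
A(x)=\frac1{4\pi}\int\frac{dJ(y)}{|x-y|}.
\end{equation}
It is therefore natural to look for a theorem on a linear class which has both invariances and contains the Coulomb type potentials. We prove such a theorem.

\subsection{Main results}
Fix $0<\gamma<1$. Let $\K$ be the set of maps $a:\R^n\setminus\{0\}\to\R^n$ such that
\[
|a(x)|\le|x|^{-1},\qquad |a(x)-a(x')|\le|x-x'|^\gamma|x|^{-1-\gamma}\quad\text{if }|x-x'|\le|x|/2.
\]
It is compact for locally uniform convergence. We call $(y,a)\in\R^n\times\K$ a \emph{pole}. Given a finite positive measure $\mu$ on the set of poles, we assume
\begin{equation}\label{class}
A(x)=\int a(x-y)\,d\mu(y,a),\qquad |V(x)|\le\int\frac{d\mu(y,a)}{|x-y|^2}.
\end{equation}
The mass $\|\mu\|$ is the \emph{total charge}. By the Hardy and diamagnetic inequalities, $\|\nabla_Au\|_{L^2}\approx\|\nabla u\|_{L^2}$, and the form below is bounded on $\dot H^1$. We suppose that for some $\kappa>0$
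\begin{equation}\label{coer}
\mathfrak q(u):=\int|\nabla_Au|^2+V|u|^2\ge\kappa\int|\nabla_Au|^2,\qquad u\in H^1.
\end{equation}
This is automatic if $V\ge0$. Let $H$ be the operator of $\mathfrak q$. A pair $(q,p)$ is \emph{admissible} if $2\le q\le\infty$ and $2/q+n/p=n/2$. Put $r=2n/(n-2)$.

\begin{theorem}[Strichartz estimates]\label{thm:main}
Let $n\ge3$, and assume \eqref{class} and \eqref{coer} with $\|\mu\|\le\Lambda$. There is $C=C(n,\gamma,\Lambda,\kappa)$ such that
\begin{align}
\|e^{-itH}u_0\|_{L^q(\R;L^p)}&\le C\|u_0\|_{L^2},\label{hom}\\
\Big\|\int_0^te^{-i(t-t')H}F(t')\,dt'\Big\|_{L^q(\R;L^p)}&\le C\|F\|_{L^{\tilde q'}(\R;L^{\tilde p'})}\label{inhom}
\end{align}
for all admissible pairs $(q,p)$ and $(\tilde q,\tilde p)$, including $q=\tilde q=2$. Moreover $\|(H-z)^{-1}\|_{L^{r'}\to L^r}\le C$ for $z\notin[0,\infty)$, and the spectrum of $H$ is purely absolutely continuous.
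\end{theorem}

\begin{remark}
The potentials \eqref{model} correspond to one pole. The positivity assumed in \cite{JZ} gives $\mathfrak q(u)\gtrsim\|u/|x|\|_{L^2}^2$, and hence \eqref{coer}. So \cite[Theorem 1.1]{JZ} holds for H\"older ${\bf A}$ and bounded ${\bf a}$, and also at the double endpoint. In general the poles may be collinear, may cluster at any rate, may be dense, or may fill curves and surfaces.
\end{remark}

\begin{corollary}\label{cor}
The conclusions hold for $(i\nabla+A)^2$ in each of the following cases.
\begin{enumerate}
\item $n=3$ and $A$ is given by \eqref{biot} with a finite vector measure $J$. The constant depends only on the total variation of $J$.
\item $n\ge3$ and $A\in L^2_{\rm loc}$ has a magnetic field $B=dA$ with $|B(x)|\le\int|x-y|^{-2}d\nu(y)$ for a finite measure $\nu$. The constant depends only on $n$ and $\|\nu\|$.
\end{enumerate}
\end{corollary}

Case (1) covers every rectifiable wire, with a constant depending only on the product of current and length. Case (2) covers every field $B\in L^{n/2,\infty}$ whose derivatives of order $n-2$ are finite measures. The second result shows that the condition on the charges is exact.

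\begin{theorem}[Necessity of finite total charge]\label{thm:sharp}
Let $q_j>0$ and $\sum q_j=\infty$. There are poles $(y_j,a_j)$ such that $A=\sum q_ja_j(\cdot-y_j)$ is a locally finite sum, $A$ is smooth and bounded, and \eqref{hom} fails for $(i\nabla+A)^2$ for every admissible pair other than $(\infty,2)$.
\end{theorem}

The proof of Theorem \ref{thm:main} has three main points.
\begin{itemize}
\item At unit frequency, a pole deflects waves by a non-negligible amount at every scale, and these effects are not summable. At time separation $T$ we compare with the potential smoothed at a scale $\sigma$ below $\sqrt T$. The smoothed flow is dispersive, with a loss that is only polynomial in $T/\sigma^2$.
\item The difference of the two flows is emitted from balls of radius about $\sigma$ or less. We prove that such a wave has small Strichartz norm at time $T$, by a power of $\sigma^2/T$. What must be excluded is that the poles act as a chain of lenses. The Morawetz estimate centered at a pole shows that it changes the angular momentum of a given wave at only a few scales. A pigeonhole argument turns this into angular regularity.
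\item For large charges we need a limiting absorption principle that is uniform over all configurations. It reduces to the absence of embedded eigenvalues for \eqref{class}. We prove this with a Carleman weight whose convexity is distributed according to $\mu$.
\end{itemize}

\subsection{Links to previous works}
Several tools are borrowed. The Morawetz estimate follows \cite{PV,FV}. Smoothing coefficients at the scale $\sqrt T$ is familiar from \cite{Sm}. Section \ref{sec:disp} combines Doi's multiplier \cite{Doi} with Beals' theorem \cite{Be}. The summation in Section \ref{sec:KT} uses the atoms of Keel and Tao \cite{KT}, and closes by an inequality for the best constant, as in Hadama's proof of the endpoint \cite{Ha}. Section \ref{sec:LAP} adapts Agmon's compactness argument \cite{Ag} and the decay scheme of Froese and Herbst \cite{FH}. For convex escape functions see \cite{IS}, and for the use of inversion in unique continuation see \cite{KRS}. We make no claim about pointwise decay of $e^{-itH}$, about the wave equation, or about operators with negative spectrum.

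\subsection{Structure of the paper}
Section \ref{sec:pre} introduces the smoothed operators. Sections \ref{sec:disp}--\ref{sec:KT} prove the double endpoint estimate for them at unit energy. Section \ref{sec:LAP} contains the limiting absorption principle for $H$. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec:proof} and \ref{sec:sharp}.

\section{The smoothed operators and the Morawetz estimate}\label{sec:pre}

\subsection{Reductions and notation}
Implicit constants depend on $n,\gamma,\Lambda,\kappa$. The positive exponents $c,\delta$ may decrease from line to line. Sums over $b,\rho,\theta,T$ are dyadic. We write $d=|x-y|$, $m=n-1$ and $|u|_1=|u|+|\nabla u|$. The hypotheses are invariant under translations and under $(A,V)\mapsto(\lambda A(\lambda\cdot),\lambda^2V(\lambda\cdot))$.

Let $\mathbb P$ be the projection on divergence-free fields. Then $\mathbb P\K\subset C\K$. To see this near a point $x$, split $a$ smoothly into a part supported in $B(x,3|x|/4)$ and a remainder. Apply the Schauder estimates to the first part and the bounds on the Calder\'on--Zygmund kernel to the second. Since $A-\mathbb PA$ is a gradient, a gauge transformation and an increase of $\Lambda$ allow us to assume $\operatorname{div}a=0$ for all poles.

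Let $\varphi_\sigma$ be a standard mollifier supported in $B(0,\sigma)$, and put $A_\sigma=\varphi_\sigma*A$. For a given pole, we write $a$ for $a(\cdot-y)$ and $a_\sigma=\varphi_\sigma*a$. For $|\beta|\ge1$,
\begin{equation}\label{moll}
|a_\sigma|\ls\frac1{\sigma+d},\qquad|\partial^\beta a_\sigma|\ls\frac{\sigma^{\gamma-|\beta|}}{(\sigma+d)^{1+\gamma}},\qquad|a-a_\sigma|\ls\frac{\min(1,\sigma/d)^\gamma}d,
\end{equation}
and
\begin{equation}\label{hold}
|a_\sigma(x)-a_\sigma(x')|\ls|x-x'|^\gamma(\sigma+d)^{-1-\gamma}\quad\text{if }|x-x'|\le(\sigma+d)/2.
\end{equation}
The smoothed operators are the self-adjoint operators
\[
H_\sigma=-\Delta+2iA_\sigma\cdot\nabla=-\nabla_{A_\sigma}^2-|A_\sigma|^2.
\]
A large constant $\ell$ will be fixed in this section. Put $\omega(x)=\int(\ell+d)^{-1-\gamma}d\mu$.

Let $I=[1,4]$, let $T\ge1$ be a power of $2$, and put $z=E+i/T$ with $E\in I$. We work either at a fixed energy $E$, or with functions $u(t,x)=\int_Ie^{-itE}\hat u(E,x)\,dE$. In the second case $E$ stands for $i\partial_t$, and integrals include the variable $t$. In both cases $\|\cdot\|$ is the $L^2$ norm in all variables. Define
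\[
\|u\|_{S_0}=\sup_{y,\ b\ge1}b^{-1/2}\|1_{B(y,b)}u\|+T^{-1/2}\|u\|,\qquad\|u\|_S=\||u|_1\|_{S_0},
\]
and let $N$ be the norm dual to $S_0$. These norms are invariant under rigid motions. We have $\|f\|_N\le T^{1/2}\|f\|$, and $\|f\|_N\le b^{1/2}\|f\|$ if $f$ is supported in a ball of radius $b\ge1$. By dyadic decomposition,
\begin{equation}\label{dy}
\int\omega|u|^2\ls\ell^{-\gamma}\|u\|_{S_0}^2,\qquad\|\la d\ra^{-1}u\|_N\ls\log(2T)\|u\|_{S_0}.
\end{equation}

\subsection{The Morawetz estimate}
Let $A,\phi,\psi$ be smooth and real, and set $\MM_\psi=\nabla\psi\cdot\nabla_A+\frac12\Delta\psi$. Then
\[
\mathcal P:=e^\phi(-\nabla_A^2-E)e^{-\phi}=-\nabla_A^2-E-|\nabla\phi|^2+2\MM_\phi,
\]
and integration by parts gives
\begin{equation}\label{vir}
\begin{split}
\re\la\mathcal Pv,\MM_\psi v\ra={}&\int\nabla^2\psi(\nabla_Av,\overline{\nabla_Av})+\Big(\nabla^2\phi(\nabla\phi,\nabla\psi)-\tfrac14\Delta^2\psi\Big)|v|^2\\
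&+2\re\la\MM_\phi v,\MM_\psi v\ra+O\Big(\int|\nabla A||\nabla\psi||v||\nabla_Av|\Big).
\end{split}
\end{equation}
Let $\nabla_y^\perp$ be the part of the gradient tangent to the spheres centered at $y$.

\begin{lemma}\label{lem:mor}
If $\ell$ is large, $\sigma\ge\ell$, $u\in H^2$ and $f=(H_\sigma-z)u$, then
\[
\|u\|_S^2+\sup_y\int\frac{|\nabla_y^\perp u|^2}{\la d\ra}\ls\int|f||u|_1.
\]
In particular the left side is $\ls\|f\|_N^2$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\ell$. By \eqref{moll}, $|A_\sigma|\ls\ell^{-1}$ and $|A_\sigma|^2+|\nabla A_\sigma|\ls\ell^{\gamma-1}\omega$. Use \eqref{vir} with $\phi=0$ and $\psi=(b^2+d^2)^{1/2}$, $b\ge1$. Here $\Delta^2\psi\le0$, and $\nabla^2\psi$ has the radial eigenvalue $b^2\psi^{-3}$ and the tangential eigenvalue $\psi^{-1}$. Also $|\MM_\psi u|\ls m_b|u|_1$, where $m_b=\min(1,\la d\ra/b)$. This bounds $b^{-1}\int_{d<2b}|\nabla u|^2$ by the first two terms on the right of \eqref{morb} below. For $b=1$ it bounds the angular integral in the same way. Testing the equation with $\chi^2u$, where $\chi$ is a cutoff to $B(y,b)$, recovers $|u|^2$, since $E\ge1$. Thus
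\begin{equation}\label{morb}
\frac1b\int_{d<b}|u|_1^2\ls\frac1T\int|u|_1^2+\int m_b\big(|f|+\ell^{\gamma-1}\omega|u|_1\big)|u|_1+b^{-2}\|u\|_S^2.
\end{equation}
The real and imaginary parts of $\la f,u\ra$ give $T^{-1}\int|u|_1^2\ls\int|f||u|$. Take the supremum over $y$ and over $b\ge b_0$, with $b_0$ a large constant. The last term is absorbed, and by \eqref{dy} so is the term with $\omega$.
\end{proof}

For $\sigma\ge\ell$ let $G=(H_\sigma+1)^{-1}$. As $A_\sigma$ is uniformly small, a Neumann series shows that $G$ maps $L^p\to W^{1,p}$ for $p=r,r'$, and $L^{r'}\to H^1$. If a weight satisfies $|\nabla w|\le10w/\ell$, the energy estimate shows that $G$ maps $f_0+\operatorname{div}f_1$, with $f_i\in L^2(w\,dx)$, boundedly into $H^1(w\,dx)$. We fix $\ell$ so large that all of this holds.

\subsection{The best constant}
Let $\Pi=1_I(i\partial_t)$. It is bounded on $L^2L^p:=L^2_tL^p_x$ for $1<p<\infty$, since the Hilbert transform is. Put
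\[
R_\sigma^TF=(H_\sigma-z)^{-1}\Pi F=i\int_{-\infty}^te^{-(t-t')/T}e^{-i(t-t')H_\sigma}\Pi F(t')\,dt',
\]
and $D_\sigma^T=R_\sigma^T-R_\sigma^{T/2}$. Fix $T_0$, and let
\[
M=1+\sup\|R_\sigma^T\|_{L^2L^{r'}\to L^2L^r},
\]
the supremum being over all $\|\mu\|\le\Lambda$, $\sigma\ge\ell$ and $T\le T_0$. It is finite, because $(H_\sigma-z)^{-1}$ has norm $O(T)$ from $H^{-1}$ to $H^1$. Conjugation by $F\mapsto\overline{F(-t,x)}$ turns the adjoint of $R^T_\sigma$ into the same operator for $-A$. So each estimate below also holds for the adjoints.

\begin{lemma}\label{lem:mix}
For $T\le T_0$ and $\sigma\ge\ell$,
\[
\|R_\sigma^TF\|_S\ls M^{1/2}\|F\|_{L^2L^{r'}},\qquad\|R_\sigma^Tf\|_{L^2L^r}\ls M^{1/2}\|f\|_N.
\]
\end{lemma}

\begin{proof}
We may assume $F=\Pi F$. Put $u=R^T_\sigma GF=GR^T_\sigma F$. By Lemma \ref{lem:mor},
\[
\|u\|_S^2\ls\|GF\|_{L^2L^{r'}}\|u\|_{L^2W^{1,r}}\ls M\|F\|_{L^2L^{r'}}^2.
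\]
Since $R_\sigma^TF=GF+(z+1)u$, the first bound follows. The second follows by duality.
\end{proof}

\section{Localized dispersive estimates}\label{sec:disp}

The function $\Psi(x)=\la x\ra-\frac12\la x\ra^{1-\gamma}$ satisfies
\begin{equation}\label{Psi}
|\nabla\Psi|\le1,\qquad\nabla^2\Psi\gtrsim\la x\ra^{-1-\gamma}\,{\rm Id},\qquad|\partial^\beta\Psi|\ls\la x\ra^{1-|\beta|}.
\end{equation}

\begin{proposition}\label{prop:disp}
There is $C$ such that, for all $\sigma,t>0$,
\[
\|e^{-itH_\sigma}\|_{L^1\to L^\infty}\ls t^{-n/2}(1+t/\sigma^2)^C.
\]
\end{proposition}

\begin{proof}
By scaling we take $t=1$. Put $K=1+1/\sigma$. Then $|A_\sigma|\ls K$, and $|\partial^\beta A_\sigma|\ls K^{|\beta|+1}\int\la d\ra^{-1-\gamma}d\mu$ for $|\beta|\ge1$. On $[0,1]\times\R^n$ define
\[
\|u\|_Y=\|u\|_{L^\infty L^2}+\sup_y\|\la d\ra^{-(1+\gamma)/2}\la D\ra^{1/2}u\|,
\]
and let $Y'$ be the dual norm. Let $Z$ be the Weyl quantization of $\nabla\Psi(x-y)\cdot\xi/\la\xi\ra$. It is bounded on $Y$, uniformly in $y$. By \eqref{Psi} and the sharp G\aa rding inequality,
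\[
i[H_\sigma,Z]\ge c\la D\ra^{1/2}\la d\ra^{-1-\gamma}\la D\ra^{1/2}-CK^C.
\]
Differentiating $\la Zu,u\ra$ and $\|u(t)\|_{L^2}^2$ in time, we get
\begin{equation}\label{doi}
\|u\|_Y\ls K^C\big(\|u(0)\|_{L^2}+\|(i\partial_t-H_\sigma)u\|_{Y'}\big).
\end{equation}

The propagator $U(t)=e^{-itH_\sigma}$ preserves the Schwartz class. The operators $\Gamma(t)\in\{D_j,\ x_j-2tD_j\}$ commute with $i\partial_t+\Delta$. Put $\partial_\Gamma U=\Gamma(t)U(t)-U(t)\Gamma(0)$. An iterated derivative $\partial_{\Gamma_1}\cdots\partial_{\Gamma_k}U$ vanishes at $t=0$. Applying $i\partial_t-H_\sigma$ to it gives a sum of lower derivatives of $U$, each multiplied on the left by an iterated commutator of $2iA_\sigma\cdot\nabla$ with the $\Gamma_i$. These commutators are sums of terms $t^j\partial^\beta A_\sigma\cdot\nabla$ with $|\beta|\ge1$, and $t^j\partial^\beta A_\sigma$ with $|\beta|\ge0$. They map $Y$ to $Y'$ with norm polynomial in $K$, as one sees pole by pole. By \eqref{doi} and induction, every derivative of $U$ maps $L^2$ to $Y$ with norm polynomial in $K$.

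Hence all iterated commutators of $e^{-i\Delta}U(1)$ with $x$ and $D$ are bounded on $L^2$, polynomially in $K$. By Beals' theorem (\cite{Be}, \cite[Chapter 8]{Zw}), this operator has a right symbol $p(x',\xi)$, each derivative of which is bounded by finitely many of those norms. The kernel of $U(1)$ is the Fresnel integral $(2\pi)^{-n}\int e^{i(x-x')\cdot\xi-i|\xi|^2}p(x',\xi)\,d\xi$. It is bounded by finitely many derivatives of $p$.
\end{proof}

\section{The far field of a localized source}\label{sec:far}

\begin{proposition}\label{prop:far}
There is $\delta>0$, independent of $T_0$, with the following property. Let $\sigma\ge\ell$, $T\le T_0$ and $\ell\le\varrho\le\sqrt T$. If $g$ is supported in $\R\times B$, where $B$ is a ball of radius $\varrho$, then
\[
\|D_\sigma^Tg\|_{L^2L^r}\ls M^{1/2}(\varrho^2/T)^\delta\varrho^{1/2}\|g\|.
\]
\end{proposition}

We take $B$ centered at $0$, $g=\Pi g$ and $\|g\|=\varrho^{-1/2}$. Put $z'=E+2i/T$ and
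\[
\varrho_1=\max(\varrho,T^{1/4}),\qquad K=(\sqrt T/\varrho_1)^{1/2}\le T^{1/8}.
\]
It suffices to prove the bound $M^{1/2}K^{-\delta}$. By Lemma \ref{lem:mix} we may assume that $K$ is large. We have
\[
D^T_\sigma g=D^T_\sigma(z+1)Gg+(z-z')R_\sigma^{T/2}Gg,
\]
and the last term is $O(M^{1/2}/T)$. So we may replace $g$ by $(z+1)Gg$. By the weighted bound for $G$, the new source satisfies
\begin{equation}\label{g}
\|\la x/\varrho\ra|g|_1\|_N\ls1.
\end{equation}
Put $u=R^T_\sigma g$, so that $\|u\|_S\ls1$.

\subsection{Averages over small rotations}
Let $\vartheta\ge0$ be a smooth radial function of integral $1$ on $\mathfrak{so}(n)$, supported where the operator norm is at most $1$. For dyadic $\theta\le T^{-1/4}$ put
\[
P_\theta v(x)=\int v(e^{\theta\Xi}x)\vartheta(\Xi)\,d\Xi.
\]
These operators commute with $\Delta$, with rotations and with each other. They have norm at most $1$ on $S$ and on $N$, and $|\nabla P_\theta v|\le P_\theta|\nabla v|$. On the sphere $|x|=s$, the kernel of $P_\theta$ is symmetric, smooth at the scale $\theta s$, of size $O((\theta s)^{-m})$, and supported within distance $\theta s$ of the diagonal. Therefore, with $h=\theta|y|$ and $b\le h$, Schur's test gives
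\begin{equation}\label{bern}
\|1_{B(y,b)}P_\theta\|_{L^2\to L^2}=\|P_\theta1_{B(y,b)}\|_{L^2\to L^2}\ls(b/h)^{m/2}.
\end{equation}

\begin{lemma}\label{lem:com}
Let $C_\theta=[P_\theta,H_\sigma]$ and $v\in H^2$.
\begin{enumerate}
\item $\|C_\theta v\|_N\ls\|v\|_S$, and $\|C_\theta P_{\theta'}v\|_N\ls(\theta/\theta')^c\|v\|_S$ for $\theta\le\theta'$.
\item There is $J_0=J_0(n,\gamma,\Lambda)$ such that among any $J_0$ consecutive dyadic values of $\theta\le T^{-1/4}$ there is one with
\[
\|C_\theta v\|_N\le\tfrac18\|(H_\sigma-z)v\|_N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_\theta=2i\int C^y_\theta\,d\mu$, where $C^y_\theta=[P_\theta,a_\sigma\cdot\nabla]$. Fix a pole. Put $h=\theta|y|$ and $n_b(v)=b^{-1/2}\|1_{B(y,b)}\nabla v\|$.

(1) The function $C^y_\theta v(x)$ is an average of $(a_\sigma(Ox)-Oa_\sigma(x))\cdot(\nabla v)(Ox)$ over rotations with $|Ox-x|\le h+\theta d$. If $d\ge8h$ or $h\le\ell/8$, then \eqref{hold} gives
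\begin{equation}\label{out}
|a_\sigma(Ox)-Oa_\sigma(x)|\ls h^\gamma(\ell+d)^{-1-\gamma}+\theta^\gamma(\ell+d)^{-1}.
\end{equation}
By \eqref{dy}, the last term contributes $\theta^\gamma\log T\,\|v\|_S\ls\theta^{\gamma/2}\|v\|_S$.

In the remaining region $d\le8h$, we split $a_\sigma$ into shells $d\sim b$ with $1\le b\le16h$, the first being a ball, and we use no cancellation. By \eqref{bern}, the contributions of a shell to $P_\theta(a_\sigma\cdot\nabla v)$ and to $a_\sigma\cdot\nabla P_\theta v$ have $N$ norms at most
\begin{equation}\label{in}
C(b/h)^{(m-1)/2}n_b(v)\quad\text{and}\quad C(b/h)^{(m-1)/2}n_{Ch}(v),
\end{equation}
respectively. Since $m\ge2$, we obtain
\begin{equation}\label{star}
\|C^y_\theta v\|_N\ls\sum_{b\ge1}\min(b/h,h/b)^cn_b(v)+\theta^{\gamma/2}\|v\|_S.
\end{equation}
Also $n_b(P_{\theta'}v)\ls\min(1,b/(\theta'|y|))^{1/2}\|v\|_S$, again by \eqref{bern}. This proves (1).

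(2) Normalize $\|(H_\sigma-z)v\|_N=1$. We claim that for each small $\eta>0$
\begin{equation}\label{sq}
\|C^y_\theta v\|_N\le C\eta^c+e_\theta,\qquad\sum_\theta e_\theta^2\le C_\eta,
\end{equation}
uniformly in the pole. Granting this, the average of $\|C_\theta v\|_N$ over $J_0$ values of $\theta$ is at most $C\eta^c+C'_\eta J_0^{-1/2}$, and (2) follows.

By \eqref{star}, the values of $\theta$ with $h\le\ell$ or $\theta\ge\eta/100$ may be put into $e_\theta$. Consider the others. By \eqref{out}, the part of $C^y_\theta v$ in $d\ge h/\eta$ is $O(\eta^\gamma+\theta^{\gamma/2})$. By \eqref{in}, the part of $a_\sigma$ in $d\le\eta h$ contributes $O(\eta^{1/2})$. Note also that $\nabla P_\theta v=P_\theta\nabla v+O(\theta P_\theta|\nabla v|)$. What remains is thus bounded by $C_\eta\theta$ plus finitely many terms
\[
C_\eta h^{-1/2}\|P_\theta(\beta\,\partial_jv)\|.
\]
Here $\beta$ is a cutoff, or a component of $ha_\sigma$ times a cutoff. It is supported in $B(y,3h/\eta)$, and $\beta(h\,\cdot)$ has $C^\gamma$ norm at most $C_\eta$.

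Given $\tau>0$, write $\beta=\beta_1+\beta_2+\beta_3$ as follows. The first term satisfies $|\beta_1|\le\tau$. The second is bounded by $C_\eta$ and supported within distance $\tau h$ of the line $\R y$. The third is smooth at the scale $h$, with bounds depending on $\eta$ and $\tau$, and vanishes within distance $\tau h/2$ of that line. The first two terms contribute $C_\eta\tau$; for $\beta_2$ this is Schur's test, as in \eqref{bern}. Choose $\tau$ so that $C_\eta\tau\le\eta$.

On the support of $\beta_3$, the spheres centered at $0$ and the spheres centered at $y$ meet at an angle $\gtrsim\tau\eta$. So $\beta_3\partial_j=X_0+X_y$, where the two vector fields are tangent to these two families and are smooth at the scale $h$. Integration by parts on each sphere gives $h^{-1/2}\|P_\theta X_0v\|\le C_\eta h^{-1}$. Finally,
\[
h^{-1}\|P_\theta X_yv\|^2\le C_\eta\int_{\tau h/2\le d\le3h/\eta}\frac{|\nabla^\perp_yv|^2}{\la d\ra}.
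\]
These shells have bounded overlap as $\theta$ varies. Lemma \ref{lem:mor} now gives \eqref{sq}.
\end{proof}

\subsection{Angular regularity}

\begin{lemma}\label{lem:ang}
There is $\theta\approx K/\sqrt T$ with $\|(H_\sigma-z)(1-P_\theta)u\|_N\ls K^{-\delta}$.
\end{lemma}

\begin{proof}
Let $J\ge J_0$, and let $\theta_0$ be the largest dyadic number not exceeding $1/\varrho_1$. Given $\theta_k$, put $P_k=P_{\theta_k}$, $u_k=(1-P_k)u$ and $e_k=\|(H_\sigma-z)u_k\|_N$. Choose $\theta_{k+1}\in[2^{-2J}\theta_k,2^{-J}\theta_k]$ by applying Lemma \ref{lem:com}(2) to $u_k$. We have
\[
(H_\sigma-z)u_{k+1}=(1-P_{k+1})g+C_{\theta_{k+1}}u_k+C_{\theta_{k+1}}P_ku,
\]
and $\|(1-P_\theta)g\|_N\ls\theta\varrho$ by \eqref{g}. Put $u_{-1}=u$ and $e_{-1}=1$. Then
\[
P_ku=\sum_{i=0}^kP_i\cdots P_ku_{i-1},\qquad\|u_i\|_S\ls e_i.
\]
Lemma \ref{lem:com}(1) gives $e_0\ls1$ and
\[
e_{k+1}\le C2^{-J(k+1)}+\tfrac18e_k+C\sum_{i=0}^k2^{-cJ(k+1-i)}e_{i-1},
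\]
with $C$ and $c$ independent of $J$. For a large fixed $J$, induction yields $e_k\ls2^{-k}$. Take the last $\theta_k$ which is at least $1/(K\varrho_1)=K/\sqrt T$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:far}}
Put $v=P_\theta u$, $s=|x|$ and $s_0=TK^{-1/2}$, so that $\theta s_0\approx(KT)^{1/2}$. By Lemma \ref{lem:ang} and \eqref{g},
\begin{equation}\label{v}
T^{-1/2}\|u-v\|+\|1_{s\ge s_0}(H_\sigma-z)v\|_N\ls K^{-\delta}.
\end{equation}

{\bf Step 1: the radial equation.}
Let $\alpha=A_\sigma\cdot\hat x$ and $\mathcal D=\partial_s-i\alpha+\frac m{2s}$. Then
\[
H_\sigma+\mathcal D^2=-s^{-2}\Delta_{\mathbb S^{n-1}}+2iA_\sigma\cdot\nabla^\perp_0+O(\omega+s^{-2}).
\]
We estimate the right side, applied to $v$, in $N$ on the region $s\ge s_0$. The first term and the term $O(s^{-2})$ give at most $CT(\theta s_0)^{-2}\approx K^{-1}$. By \eqref{dy}, the second gives $(\theta s_0)^{-1}\log T$. The term $O(\omega)$ gives at most
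\[
C\sup_y\sum_{b\ge1}b^{-\gamma-1/2}\|1_{B(y,b)\cap\{s\ge s_0\}}v\|\ls T^{-c},
\]
where we use \eqref{bern} for $b\le T^{1/4}$. Hence $\|1_{s\ge s_0}(\mathcal D^2+z)v\|_N\ls K^{-\delta}$.

Put $\tilde v=s^{m/2}e^{-i\int_0^s\alpha}v$. This substitution turns $\mathcal D$ into $\partial_s$. We regard $\tilde v$ as a function of $s$ with values in $L^2_{t,\hat x}$. A ball of radius $b$ meets only an interval of values of $s$ of length at most $2b$. So by duality $N$ controls the norm
\[
\|f\|_{\tilde N}=\inf_{f=f'+f''}\big(\|f'\|_{L^1_sL^2}+T^{1/2}\|f''\|_{L^2_sL^2}\big).
\]
Thus $(\partial_s^2+z)\tilde v=f$ on $s\ge s_0$, with $\|f\|_{\tilde N}\ls K^{-\delta}$. Let $k=\sqrt z$ and $k'=\sqrt{z'}$, with positive imaginary parts, which are of size $1/T$. Since $(\partial_s-ik)\tilde v$ is square integrable, it equals $-\int_s^\infty e^{ik(s'-s)}f(s')\,ds'$. By Young's inequality,
\begin{equation}\label{rad}
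\|1_{s\ge s_0}(\mathcal D-ik)v\|\ls K^{-\delta}T^{1/2}.
\end{equation}

{\bf Step 2: approximation of $D_\sigma^Tg$.}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\zeta=\chi(s/s_0)\big(1-e^{i(k'-k)s}\big).
\]
Then $|\zeta|\ls1$ and $|\zeta'|+|\zeta''|\ls1/T$. We have $(H_\sigma-z')D^T_\sigma g=(z-z')u$, and
\[
(H_\sigma-z')\zeta v=\zeta(H_\sigma-z)v+(z-z')\zeta v-2\zeta'\mathcal Dv-\zeta''v.
\]
For $s\ge2s_0$, the last three terms add up to $(z-z')v-2\zeta'(\mathcal D-ik)v$. For $s\le2s_0$ they are $O(|v|_1/T)$, which has $N$ norm $O(s_0/T)$ there. So \eqref{v} and \eqref{rad} give $\|(H_\sigma-z')(D_\sigma^Tg-\zeta v)\|_N\ls K^{-\delta}$.

Next, $\zeta v-P_\theta\zeta v=\zeta P_\theta(1-P_\theta)u$. By Lemmas \ref{lem:com}(1) and \ref{lem:ang}, applying $H_\sigma-z$ to this function also gives $N$ norm $O(K^{-\delta})$. Lemma \ref{lem:mix} yields
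\begin{equation}\label{app}
\|D_\sigma^Tg-P_\theta\zeta v\|_{L^2L^r}\ls M^{1/2}K^{-\delta}.
\end{equation}

{\bf Step 3: dispersion in the radial variable.}
Extend $\zeta\tilde v$ by zero to $s\in\R$. Then $\|(\partial_s^2+z)\zeta\tilde v\|_{\tilde N}\ls1$. Let $\mathcal R^T=(-\partial_s^2-z)^{-1}\Pi$, and let $\mathcal Y=L^2_tL^r_sL^2_{\hat x}$. The pair $(2n,r)$ is admissible in dimension one. The free Strichartz estimate and H\"older's inequality on time intervals of length $T$ give
\[
\|\mathcal R^T\|_{L^2\to\mathcal Y}\ls T^{1-1/(2n)}.
\]
The kernel $ie^{ik|s|}/(2k)$ shows that $\mathcal R^T$ maps $L^1_sL^2$ to $L^2$ with norm $O(T^{1/2})$, and that $\mathcal R^1$ maps $L^1_sL^2$ to $H^1_sL^2\subset\mathcal Y$. Summing the identities $\mathcal R^{T'}-\mathcal R^{T'/2}=-\frac i{T'}\mathcal R^{T'}\mathcal R^{T'/2}$ over $2\le T'\le T$, we find that $\mathcal R^T$ maps $\tilde N$ to $\mathcal Y$ with norm $O(T^{m/(2n)})$.

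Finally $P_\theta$ maps $L^2(\mathbb S^{n-1})$ to $L^r(\mathbb S^{n-1})$ with norm $O(\theta^{-m/n})$. Therefore
\[
\|P_\theta\zeta v\|_{L^2L^r}\ls(\theta s_0)^{-m/n}\|\zeta\tilde v\|_{\mathcal Y}\ls K^{-m/(2n)}.
\]
Together with \eqref{app}, this proves the proposition.\qed

\section{The double endpoint for the smoothed operators}\label{sec:KT}

\begin{proposition}\label{prop:M}
We have $M\ls1$, uniformly in $T_0$.
\end{proposition}

\begin{proof}
Fix $\sigma_0\ge\ell$, and write $R^T=R^T_{\sigma_0}$ and $D^T=D^T_{\sigma_0}$. We first show that
\begin{equation}\label{cmp}
\|D^T-D^T_\sigma\|_{L^2L^{r'}\to L^2L^r}\ls M(\sigma^2/T)^\delta,\qquad\sigma_0\le\sigma\le\sqrt T.
\end{equation}
With $W=H_{\sigma_0}-H_\sigma$, the resolvent identity gives
\[
D^T-D_\sigma^T=-D_\sigma^TWR^T-R_\sigma^{T/2}WD^T.
\]
By \eqref{moll}, $Wu=\int\sum_{b\ge\ell}g_b\,d\mu$, where $g_b$ is supported in $B(y,b)$ and $b^{1/2}\|g_b\|\ls\min(1,\sigma/b)^\gamma\|u\|_S$. Use Proposition \ref{prop:far} for $b\le\sqrt T$, and Lemma \ref{lem:mix} for larger $b$. We get
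\[
\|D_\sigma^TWu\|_{L^2L^r}\ls M^{1/2}\|u\|_S\sum_b\min(1,\sigma/b)^\gamma\min(1,b^2/T)^\delta.
\]
The sum is bounded by a positive power of $\sigma^2/T$. By Lemma \ref{lem:mix}, this bounds the first term. The adjoint of the second term has the same form. So \eqref{cmp} holds.

Define $p<\infty$ by $n(1/2-1/p)=5/4$. Apart from $\Pi$, the operator $D^T_\sigma$ is convolution in time with $i(e^{-t/T}-e^{-2t/T})1_{t>0}e^{-itH_\sigma}$. By Proposition \ref{prop:disp} and interpolation,
\begin{equation}\label{dp}
\|D_\sigma^T\|_{L^2L^{p'}\to L^2L^p}\ls T^{-1/4}(1+T/\sigma^2)^C.
\end{equation}

By \cite[Lemma 5.1]{KT}, any $F\in L^2L^{r'}$ is a sum $\sum_\rho F_\rho$ over dyadic $\rho>0$, where $F_\rho(t)$ is supported on a set of measure $O(\rho^n)$,
\[
|F_\rho(t)|\le c_\rho(t)\rho^{-n/r'},\qquad\sum_\rho\|c_\rho\|_{L^2_t}^2\ls\|F\|_{L^2L^{r'}}^2.
\]
Take two such pieces $F_\rho$ and $F'_{\rho'}$, with $c_\rho$ and $c'_{\rho'}$ normalized in $L^2_t$. Put $\Theta_T=|\la D^TF_\rho,F'_{\rho'}\ra|$. By symmetry assume $\rho\le\rho'$. Since $\|F'_{\rho'}\|\ls1/\rho'$, Lemma \ref{lem:mix} gives
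\begin{equation}\label{b1}
\Theta_T\ls M^{1/2}T^{1/2}/\rho'.
\end{equation}
Next, $\|F_\rho\|_{L^2L^{p'}}\ls\rho^{1/4}$. So \eqref{cmp} and \eqref{dp} give, for every $0<\sigma\le\sqrt T$,
\[
\Theta_T\ls(T/\sigma^2)^C(\rho\rho'/T)^{1/4}+M(\sigma^2/T)^\delta.
\]
For $\sigma<\sigma_0$ this follows from \eqref{dp} alone. If $\rho\rho'\le T$, choose $\sigma^2/T=(\rho\rho'/T)^{1/(8C)}$. Otherwise use $\Theta_T\ls M$. In both cases
\begin{equation}\label{b2}
\Theta_T\ls M(\rho\rho'/T)^\delta.
\end{equation}
Sum the smaller of \eqref{b1} and \eqref{b2} over $T$. With $\epsilon=\delta/(1+2\delta)$ we get
\[
\sum_{2\le T\le T_0}\Theta_T\ls M^{1-\epsilon}(\rho/\rho')^\epsilon.
\]
Now $R^T=R^1+\sum_{2\le T'\le T}D^{T'}$, and $R^1$ is bounded. Schur's test in $(\rho,\rho')$ gives $M\ls M^{1-\epsilon}$. Since $M$ is finite, the proposition follows.
\end{proof}

\section{The limiting absorption principle}\label{sec:LAP}

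\subsection{Absence of embedded eigenvalues}
In this subsection $A$ and $V$ satisfy \eqref{class}. We assume neither $\operatorname{div}A=0$ nor \eqref{coer}.

\begin{lemma}\label{lem:ext}
There is $\epsilon_0=\epsilon_0(n,\gamma)>0$ with the following property. Suppose that $\mu(\{|y|>1/2\})\le\epsilon_0$, and that $u\in H^1_{\rm loc}$ solves $(H-E)u=0$ in $|x|>1$. Assume either that $E=0$ and $u$ has bounded support, or that $E>0$ and
\begin{equation}\label{le0}
\sup_{y,\ b\ge1}\frac1b\int_{B(y,b)}|u|^2<\infty,\qquad\lim_{b\to\infty}\frac1b\int_{B(0,b)}|u|^2=0.
\end{equation}
Then $u=0$ for $|x|>8$.
\end{lemma}

\begin{proof}
Let $\tau\ge0$, with $\lambda=(E+\tau^2)^{1/2}>0$. We choose a small $c_1$, a large $L$ and a small $\epsilon_0$, in this order and depending only on $n,\gamma$. Then we choose a large $C_1$, which may depend on $\|\mu\|$ and on the integer $j$ below. Implicit constants are independent of these choices. Put $\sigma=L/\lambda$ and $s_1=\max(2,C_1\sigma)$. All estimates are made on $s=|x|\ge3s_1/4$.

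{\bf Step 1: a convex function adapted to $\mu$.}
Let $\nu$ be a probability measure on $\R^n$ such that $\epsilon_0\nu$ dominates the distribution of the poles in $|y|>1/2$. With $\Psi_\sigma=\sigma\Psi(\cdot/\sigma)$, put
\begin{align*}
\Phi(x)&=s-\sigma^{\gamma/2}s^{1-\gamma/2}+\tfrac14\int\big(\Psi_\sigma(x-y)-\Psi_\sigma(y)\big)\,d\nu(y),\\
\omega_*(x)&=\sigma^{\gamma/2}s^{-1-\gamma/2}+\int\sigma^\gamma(\sigma+d)^{-1-\gamma}d\nu(y).
\end{align*}
Then $s/2\le\Phi\le5s/4$, $\partial_s\Phi\ge1/2$, $|\nabla\Phi|\le5/4$, and $\Phi/s\to5/4$ at infinity. Let $\xi^\perp$ be the part of $\xi$ orthogonal to $x$. By \eqref{Psi},
\begin{equation}\label{Phi}
\begin{gathered}
\nabla^2\Phi(\xi,\xi)\gtrsim\omega_*|\xi|^2+s^{-1}|\xi^\perp|^2,\\
|\nabla^2\Phi|^2+|\nabla^3\Phi|+\sigma|\nabla^4\Phi|\ls\sigma^{-1}\omega_*.
\end{gathered}
\end{equation}
For large $C_1$ we also have $\int\sigma^\gamma(\sigma+d)^{-1-\gamma}d\mu\le2\epsilon_0\omega_*$. Hence $|\nabla A_\sigma|\ls\epsilon_0\sigma^{-1}\omega_*$ and $|A_\sigma|\le\lambda$.

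{\bf Step 2: smoothing of $u$.}
Put $u_1=\varphi_{c_1/\lambda}*u$ and $f=(-\nabla_{A_\sigma}^2-E)u_1$. Let $\mathcal N(x)^2$ be the mean of $|u|^2+\lambda^{-2}|\nabla u|^2$ over $B(x,1/\lambda)$. The function $f$ consists of the commutator of $\nabla^2_{A_\sigma}$ with the mollifier, applied to $u$, and of the mollification of
\[
i\operatorname{div}((A-A_\sigma)u)+i(A-A_\sigma)\cdot\nabla u+(|A|^2-|A_\sigma|^2+V)u.
\]
Estimate these pole by pole, using \eqref{moll}, the local integrability of $d^{-2}$, and Hardy's inequality on $B(x,1/\lambda)$. This gives
\begin{equation}\label{f}
|f|\le C(c_1,L)\,\epsilon_0\lambda\,\omega_*\mathcal N.
\end{equation}
Since $\epsilon_0$ is small, Hardy's inequality also gives the Caccioppoli estimate $\|\nabla(\chi u)\|\ls\lambda\|\chi u\|+\|u\nabla\chi\|$ for cutoffs $\chi$. Let $\Omega>0$ satisfy $|\nabla\Omega|\ls\lambda\Omega$ and $\int\Omega|u|^2<\infty$. Apply the Caccioppoli estimate on balls of radius $1/\lambda$, bound $u-u_1$ by Poincar\'e's inequality, and absorb this error, using that $c_1$ is small. We obtain
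\begin{equation}\label{cac}
\int_{s\ge s_1}\Omega\mathcal N^2\ls\int_{s\ge5s_1/4}\Omega|u_1|^2+\mathcal B.
\end{equation}
Here and below, $\mathcal B$ denotes terms which involve only $u$ on $3s_1/4\le s\le3s_1/2$.

{\bf Step 3: the weighted estimate.}
Let $R\ge s_1$ and $\psi=\int_0^\Phi g$. We use two choices of $g=g(\Phi)$, of $\phi$, and of a weight $w$:
\begin{enumerate}
\item[(i)] $\tau=0$, $g=(\Phi^{-1}+R^{-1})^{-j}$, $\phi=0$, $w=g\omega_*$;
\item[(ii)] $g=\tau+c_1\lambda(1+\Phi/R)^{-1}$, $\phi=\psi$, $w=g(\omega_*+s^{-1})$.
\end{enumerate}
Put $\Omega=we^{2\phi}$ and assume $\int\Omega|u|^2<\infty$. Apply \eqref{vir}, with the potential $A_\sigma$, to $v=\chi e^\phi u_1$. Here $\chi=0$ for $s\le s_1$ and $\chi=1$ for $s\ge5s_1/4$. There is no contribution from infinity: in case (i) this follows from \eqref{le0}, since $g$ is bounded, and in case (ii) from the finiteness assumption.

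We have $\nabla^2\psi=g\nabla^2\Phi+g'\nabla\Phi\otimes\nabla\Phi$. In case (i), $g'\ge0$, so $\nabla^2\psi\gtrsim w\,{\rm Id}$. In case (ii), $g\Phi$ is large and $|g'|\le\min(g,c_1\lambda)/\Phi$. Since $\partial_s\Phi\ge1/2$, we then get
\[
\nabla^2\psi(\xi,\xi)+(\nabla\phi\cdot\xi)^2\gtrsim w|\xi|^2,\qquad\nabla^2\phi(\nabla\phi,\nabla\phi)\ge-Cc_1\lambda^2w.
\]
The term $(\nabla\phi\cdot\xi)^2$ is supplied by
\[
2\|\MM_\phi v\|^2\ge\|\nabla\phi\cdot\nabla_{A_\sigma}v\|^2-\tfrac12\|v\Delta\phi\|^2.
\]
In both cases $|g^{(k)}|\le C_{j,k}g\Phi^{-k}$. So \eqref{Phi} gives $|\Delta^2\psi|+|\Delta\phi|^2\ls L^{-1}\lambda^2w$.

Put $\mathcal E=\int w(|\nabla_{A_\sigma}v|^2+\lambda^2|v|^2)$. The magnetic error in \eqref{vir} is $O(\epsilon_0\mathcal E)$. By \eqref{f} and \eqref{cac}, the left side of \eqref{vir} is at most $C(c_1,L)\epsilon_0\mathcal E+\mathcal B$. Consequently
\[
\int w|\nabla_{A_\sigma}v|^2\ls\big(c_1+L^{-1}+C(c_1,L)\epsilon_0\big)\mathcal E+\mathcal B.
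\]
Now pair $\mathcal Pv$ with $wv$ and take real parts. We have $E+|\nabla\phi|^2\ge\lambda^2/4$, $|\nabla w|\ls\lambda w/L$ and $w\ls\lambda g$. This bounds $\lambda^2\int w|v|^2$ by a multiple of $\int w|\nabla_{A_\sigma}v|^2$, up to errors of the same kind. Hence $\mathcal E\ls\mathcal B$, and by \eqref{cac}
\begin{equation}\label{carl}
\int_{s\ge s_1}we^{2\phi}\mathcal N^2\le\mathcal B.
\end{equation}
The right side is bounded uniformly in $R$.

{\bf Step 4: conclusion.}
Let $E>0$. In case (i) the finiteness assumption follows from \eqref{le0}. Letting $R\to\infty$, we get $s^ju\in L^2$ at infinity for every $j$. Let $\tau_*$ be the supremum of the $\tau\ge0$ for which $e^{5\tau s/4}u\in L^2$ at infinity. In case (ii), $e^\phi=e^{\tau\Phi}(1+\Phi/R)^{c_1\lambda R}$. So \eqref{carl} applies if $\tau=0$ or $\tau<\tau_*$. Letting $R\to\infty$ gives $\tau_*\ge\tau+c_1\sqrt E$. Thus $\tau_*=\infty$.

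Under either hypothesis we may now use (ii), with $R\to\infty$, for all large $\tau$. Then $s_1=2$, $\phi=\tau_1\Phi$ with $\tau_1=\tau+c_1\lambda$, and $\mathcal B=O(\tau^Ce^{15\tau_1/2})$. Since $\Phi\ge4$ for $s\ge8$, letting $\tau\to\infty$ in \eqref{carl} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:rel}
If $E>0$, and $u\in H^1_{\rm loc}(\R^n)$ solves $(H-E)u=0$ and satisfies \eqref{le0}, then $u=0$.
\end{proposition}

\begin{proof}
After a dilation, Lemma \ref{lem:ext} shows that $u$ vanishes outside a ball. We claim that there is $\epsilon_1>0$ such that if $u=0$ on $B(x_1,b)$, and the poles in $B(x_1,40b)$ have mass less than $\epsilon_1$, then $u=0$ on $B(x_1,2b)$.

To see this, normalize $x_1=0$ and $b=1$. Let $\iota(x)=16x/|x|^2$. The Kelvin transform $|x|^{2-n}u\circ\iota$ vanishes for $|x|\ge16$. In $|x|>1$ it solves the zero energy equation with potentials $\iota^*A$ and $256|x|^{-4}(V-E)\circ\iota$. Multiply these potentials by a cutoff which is supported in $2/3<|x|<18$ and equals $1$ on $1\le|x|\le17$. A pole in $B(0,40)$ then contributes a bounded multiple of a pole. The other poles and $E$ contribute a H\"older vector potential and a bounded scalar potential, both with compact support. We assign these to a pole at the origin. For small $\epsilon_1$, Lemma \ref{lem:ext} applies and proves the claim.

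Let $\mathcal O$ be the largest open set on which $u=0$. Let $\mathcal Z$ be the finite set of points carrying mass at least $\epsilon_1$. Suppose that $x_*\in\partial\mathcal O\setminus\mathcal Z$. Take $x_1\in\mathcal O$ very close to $x_*$, and let $B(x_1,b)$ be the largest ball about $x_1$ contained in $\mathcal O$. The claim contradicts its maximality. So $\partial\mathcal O\subset\mathcal Z$. As $\R^n\setminus\mathcal Z$ is connected, $u=0$.
\end{proof}

\subsection{Uniform resolvent bounds}
We return to the assumptions of Section \ref{sec:pre}, with $\mu\ne0$, and work at a fixed energy. Let $X=H^1(\omega\,dx)$, with dual $X^*$. Put
\[
W=H-H_\ell=2i(A-A_\ell)\cdot\nabla+|A|^2+V,\qquad R_\ell(z)=(H_\ell-z)^{-1}.
\]
By \eqref{moll} and Hardy's inequality at each pole, $W$ is a bounded symmetric form on $X$. By \eqref{dy}, $\|u\|_X\ls\|u\|_S$ and $\|f\|_N\ls\|f\|_{L^2(\omega^{-1}dx)}$. Also $G$ maps $X^*$ to $H^1(\omega^{-1}dx)$. So the identity $R_\ell=G+(z+1)R_\ell G$ and Lemma \ref{lem:mor} give
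\begin{equation}\label{XS}
\|R_\ell(z)f\|_S\ls\|f\|_{X^*}.
\end{equation}

We also need, for every ball $B$ of radius $\varrho$ and for dyadic $T\le T'$,
\begin{equation}\label{cont}
\|R_\ell(E+i/T)f-R_\ell(E+i/T')f\|_{L^2(B)}\le C_\varrho T^{-\delta}\|f\|_{X^*}.
\end{equation}
Indeed, let $g$ be supported in $B$, with $\|g\|=1$. Apply Propositions \ref{prop:far} and \ref{prop:M} to $\epsilon^{1/2}\beta(\epsilon t)e^{-iEt}g(x)$, where $\hat\beta\in C_c^\infty$, and let $\epsilon\to0$. This gives $\|D_\ell^Tg\|_{L^r}\le C_\varrho T^{-\delta}$ at each fixed energy. For each pole and each $b\ge1$ we deduce
\[
\int(\ell+d)^{-1-\gamma}|D^T_\ell g|^2\le C_\varrho\big(b^2T^{-2\delta}+b^{-\gamma}\big),
\]
using Lemma \ref{lem:mor} for $d>b$. Optimize in $b$, and recover the gradient from the equation and the weighted bound for $G$. We get $\|D_\ell^Tg\|_X\le C_\varrho T^{-\delta}$. Duality and summation over $T$ give \eqref{cont}.

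\begin{proposition}\label{prop:lap}
For $z=E+i/T$, with $E\in I$ and $T\ge1$ dyadic, we have $\|(H-z)^{-1}\|_{X^*\to X}\ls1$.
\end{proposition}

\begin{proof}
Otherwise there are $\mu_k,V_k,z_k$ and $u_k\in H^1$ such that, in the corresponding spaces,
\[
\|u_k\|_X=1,\qquad f_k=(H_k-z_k)u_k,\qquad\|f_k\|_{X^*}\to0.
\]
Put $g_k=f_k-W_ku_k$. Then $u_k=R_{\ell,k}(z_k)g_k$, and $\|u_k\|_S\ls1$ by \eqref{XS}.

The region $d>b$ contributes $O(b^{-\gamma})$ to $\|u_k\|_X^2$, pole by pole. So $u_k$ has $H^1$ norm $\gtrsim1$ on some ball of fixed radius. We translate its center to $0$. For a real cutoff $\chi$,
\[
\mathfrak q_k(\chi u_k)=E_k\|\chi u_k\|^2+\|u_k\nabla\chi\|^2+\re\la f_k,\chi^2u_k\ra.
\]
By \eqref{coer}, $u_k$ therefore has $L^2$ norm $\gtrsim1$ on a fixed ball. Since $T_k^{-1}\|u_k\|^2\le\|f_k\|_{X^*}$, it follows that $T_k\to\infty$.

Pass to a subsequence along which $E_k\to E$ and $\mu_k\to\mu$ vaguely on $\R^n\times\K$. Poles with large $|y|$ contribute little on compact sets. Hence $A_k\to A$ in $L^2_{\rm loc}$, with $A$ given by \eqref{class}. We may also assume that $V_k\rightharpoonup V$ in $L^p_{\rm loc}$ for some $r'<p<n/2$, and then $V$ satisfies \eqref{class}. Finally, $u_k\to u\ne0$ weakly in $H^1_{\rm loc}$ and strongly in $L^{p'}_{\rm loc}$. So $(H-E)u=0$, and $|u|_1$ satisfies the first bound in \eqref{le0}. Define $\omega$ and $X$ for the limit with an additional unit mass at $y=0$, so that $\omega>0$. Then $u\in X$, and $g_k$ converges in distributions to $g=-Wu\in X^*$.

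For fixed $T$, the functions $R_{\ell,k}(E_k+i/T)g_k$ are bounded in $H^1$. They converge weakly to $u_T=R_\ell(z)g$, where $z=E+i/T$. By \eqref{cont}, $u_T\to u$ in $L^2_{\rm loc}$ as $T\to\infty$. By \eqref{XS}, the convergence also holds weakly in $X$. Therefore
\[
T^{-1}\|u_T\|^2=|\im\la g,u_T\ra|\longrightarrow|\im\la Wu,u\ra|=0.
\]
Write $u_T=Gg+(z+1)w_T$, where $(H_\ell-z)w_T=Gg$. Then $\|w_T\|_S\ls1$ and $T^{-1}\|w_T\|_{H^1}^2\to0$. Apply \eqref{morb} to $w_T$ with center $0$. Let $T\to\infty$, and then $b\to\infty$. Since $m_b\to0$ pointwise, dominated convergence gives $\|m_bGg\|_{L^2(\omega^{-1}dx)}\to0$. Decomposing dyadically about each pole, it also gives $\int m_b\omega|w_T|_1^2\to0$, uniformly in $T$. As $Gg\in L^2$, we obtain the second condition in \eqref{le0}. Proposition \ref{prop:rel} yields $u=0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

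For $\epsilon>0$, let $\mathcal R_\epsilon$ be the multiplier $(H-E-i\epsilon)^{-1}$ in $E=i\partial_t$. We claim that
\begin{equation}\label{goal}
\|\mathcal R_\epsilon\|_{L^2L^{r'}\to L^2L^r}\ls1.
\end{equation}
Split the $E$ axis into $(-\infty,\epsilon]$ and the intervals $[4^k\epsilon,4^{k+1}\epsilon]$, $k\ge0$. Let $\Pi_k$, $k\ge-1$, be the corresponding projections. The Littlewood--Paley decomposition by sharp dyadic intervals is unconditional in $L^2(\R;L^p)$ for $1<p<\infty$ \cite{Bo}. With the inequalities of Khinchin and Minkowski, and since $r'<2<r$, this gives
\[
\|u\|_{L^2L^r}^2\ls\sum_k\|\Pi_ku\|_{L^2L^r}^2,\qquad\sum_k\|\Pi_kF\|_{L^2L^{r'}}^2\ls\|F\|_{L^2L^{r'}}^2.
\]
So it suffices to bound each $\mathcal R_\epsilon\Pi_k$.

If $E\le\epsilon$ and $(H-E-i\epsilon)u=f$, then $\mathfrak q(u)\le2|\la f,u\ra|$. By \eqref{coer} the resolvent maps $\dot H^{-1}$ to $\dot H^1$ uniformly. Plancherel's theorem and the Sobolev embedding settle the case $k=-1$.

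If $k\ge0$, we rescale so that $E\in I$ and $\epsilon=1/T$ with $T=4^k$. Then
\[
(H-z)^{-1}=R_\ell-R_\ell WR_\ell+R_\ell W(H-z)^{-1}WR_\ell.
\]
The first term is bounded by Proposition \ref{prop:M}. By Lemma \ref{lem:mix} and duality, $R_\ell^T$ maps $L^2L^{r'}$ to $L^2_tX$, and $L^2_tX^*$ to $L^2L^r$. By Proposition \ref{prop:lap} and Plancherel's theorem, $W-W(H-z)^{-1}W$ maps $L^2_tX$ to $L^2_tX^*$ on these energies. This proves \eqref{goal}.

Letting $\epsilon\to0$, we find that $\mathcal RF=\int_{-\infty}^te^{-i(t-t')H}F(t')\,dt'$ is bounded from $L^2L^{r'}$ to $L^2L^r$. The identity
\[
\Big\|\int e^{itH}F(t)\,dt\Big\|_{L^2}^2=2\re\la\mathcal RF,F\ra
\]
gives \eqref{hom} for $(2,r)$, and the bound $\mathcal R:L^2L^{r'}\to L^\infty L^2$. Minkowski's inequality gives $\mathcal R:L^1L^2\to L^2L^r\cap L^\infty L^2$. Interpolation and time reversal yield \eqref{hom} and \eqref{inhom}.

Finally, apply \eqref{goal} to $\eta^{1/2}\beta(\eta t)e^{-iEt}f(x)$ and let $\eta\to0$. This proves the resolvent bound for $\im z>0$, and the other values of $z$ follow by duality and continuity. So the spectral measure of each $f\in L^2\cap L^{r'}$ has a bounded density, and the spectrum is absolutely continuous.\qed

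\begin{proof}[The proof of Corollary \ref{cor}]
In case (1), the potential \eqref{biot} is already of the form \eqref{class}. In case (2), put
\[
B^y(x)=B(x)\,|x-y|^{-2}\Big/\int|x-y'|^{-2}d\nu(y').
\]
Then $|B^y|\le d^{-2}$ and $B=\int B^yd\nu$. Let $a^y_j=\sum_k\partial_k\Delta^{-1}B^y_{kj}$. The kernel of $\nabla\Delta^{-1}$ is smooth and homogeneous of degree $1-n$, and $n>2$. Hence $a^y(\cdot+y)\in C\K$, with $\gamma=1/2$, say. Since $B$ is closed, $\int a^yd\nu$ has magnetic field $B$. It is therefore gauge equivalent to $A$.
\end{proof}

\section{The proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We may assume $q_j\le1$, since any excess can be absorbed by shrinking $a_j$. Write $x=(x',x_n)$. Take nonnegative $b\in C_c^\infty(\R^{n-1})$ and $\beta\in C_c^\infty(\R)$, with $b\not\equiv0$ and $\int\beta=1$. Put
\[
y_j=(q_1+\dots+q_{j-1})e_n,\qquad a_j(x)=\frac{b(x')}{q_j}\int_0^{q_j}\beta(x_n-s)\,ds\;e_n.
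\]
If $b$ is small, then every $a_j$ belongs to $\K$. Since $\sum q_j=\infty$,
\[
A(x)=b(x')\int_0^\infty\beta(x_n-s)\,ds\;e_n.
\]
As we translate toward $x_n=+\infty$, the operators $(i\nabla+A)^2$ converge in the strong resolvent sense to
\[
H_\infty=-\Delta_{x'}+(D_n-b(x'))^2.
\]
By Fatou's lemma, \eqref{hom} would pass to $H_\infty$.

The fiber $-\Delta_{x'}+(\xi-b)^2$ has essential spectrum $[\xi^2,\infty)$. For $\xi$ near a large $\xi_0$, the potential $b^2-2\xi b$ binds. So there is a simple lowest eigenvalue $\lambda(\xi)<\xi^2$, with a normalized and exponentially decaying eigenfunction $\phi_\xi$, both smooth in $\xi$. For $0\ne\chi\in C_c^\infty(\R)$ and large $T$, consider the solution
\[
u(t,x)=\int e^{ix_n\xi-it\lambda(\xi)}\phi_\xi(x')\,T^{1/4}\chi\big(\sqrt T(\xi-\xi_0)\big)\,d\xi.
\]
By Plancherel's theorem, $\|u(t)\|_{L^2}\approx1$, and for $0\le t\le T$
\[
\|x'u(t)\|_{L^2}+T^{-1/2}\|(x_n-t\lambda'(\xi_0))u(t)\|_{L^2}\ls1.
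\]
So half of the mass lies in a set of measure $O(\sqrt T)$, and $\|u(t)\|_{L^p}\gtrsim T^{-\frac12(\frac12-\frac1p)}$. For an admissible pair with $p>2$ we conclude that
\[
\|u\|_{L^q([0,T];L^p)}\gtrsim T^{\frac{n-1}2(\frac12-\frac1p)}\longrightarrow\infty.
\]
Thus \eqref{hom} fails.\qed

\end{document}
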